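\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\title{A short proof of the sub-exponential transition of the chromatic
generalized Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that the edges of $K_n$ are colored with $r$ colors so that any $q$
color classes together form a graph of chromatic number less than $2^q$.
Answering a question of Conlon, Fox, Lee, and Sudakov, Lee and Tran proved
that $\log n = O_q(r^{1-1/q}(\log r)^q)$. We give a short, self-contained
proof of their theorem, which uses only an extremal choice, double counting,
and the pigeonhole principle. It yields the bound
$\log n = O_q(r^{1-1/q}(\log r)^2)$.
\end{abstract}

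\section{Introduction}

Ramsey's theorem guarantees a monochromatic $K_p$ in every edge $r$-coloring
of a large enough complete graph. One can ask for less, namely for a $K_p$
on which fewer than $q$ colors appear. The least number of vertices that
forces such a clique is the {\em generalized Ramsey number} $F(r,p,q)$, which
goes back to Erd\H{o}s and Shelah. A central problem is to locate the values
of $q$ at which its growth in $r$ changes character. For example, Erd\H{o}s
and Gy\'arf\'as \cite{ErGy} showed that $F(r,p,p)$ is at most polynomial in
$r$, while Conlon, Fox, Lee, and Sudakov \cite{CFLS1} showed that
$F(r,p,p-1)$ is super-polynomial.

In their work on the grid Ramsey problem, the latter authors \cite{CFLS2}
were led to a variant in which any graph of chromatic number $p$ may take the
place of $K_p$.

\begin{dfn}
An edge-coloring of a complete graph is a {\em chromatic-$(p,q)$-coloring} if
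every union of at most $q-1$ color classes has chromatic number less than
$p$. The number $F_\chi(r,p,q)$ is the least $n$ such that $K_n$ has no
chromatic-$(p,q)$-coloring with $r$ colors.
\end{dfn}

Since $\chi(G \cup H) \le \chi(G)\chi(H)$, this function is at most
exponential in $r$, and for some parameters it is indeed exponential. Color
each pair of vectors in $\{0,1\}^r$ by the first coordinate in which they
differ. Every color class is bipartite, so any $q$ classes form a
$2^q$-colorable graph, and thus $F_\chi(r,2^q+1,q+1) > 2^r$. It was asked in
\cite{CFLS2} whether lowering $2^q+1$ to $2^q$ makes the function
sub-exponential, and the case $q=2$ was settled there with the bound
$2^{O(\sqrt{r\log r})}$. Lee and Tran \cite{LeTr} gave a positive answer for
all $q \ge 2$ by proving that
\[
  F_\chi(r,2^q,q+1) \le 2^{O_q(r^{1-1/q}(\log r)^q)}.
\]
Consequently, for fixed $p$, the function $F_\chi(r,p,q)$ is exponential in
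$r$ exactly when $q \le \lceil \log p \rceil$. We give a short proof of their
theorem, with a smaller power of the logarithm when $q \ge 3$.

\begin{thm} \label{thm:main}
For all integers $q, r \ge 2$,
\[
  F_\chi(r,2^q,q+1) \le 2^{c_q r^{1-1/q}(\log r)^2},
  \qquad \text{where } c_q = 2^{q+5}q^2.
\]
In particular, $F_\chi(r,2^q,q+1) = 2^{o(r)}$ for each fixed $q \ge 2$.
\end{thm}

We keep one idea from \cite{CFLS2} and \cite{LeTr}. If two vertex sets are
well connected in some color, then a proper vertex coloring of that color
class must essentially divide its palette between them, so one of the two
gets at most half. Lee and Tran apply this along a tree of nested
$\varepsilon$-dense pairs in which each level uses a single color. Such a
tree need not exist, which leads them to a hierarchy of sparse colors and a
nested recursion. Our observation is that the colors need not be matched at
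all. We follow one chain of subsets, and halve the palettes of all
$j$-tuples of colors before moving on to $(j-1)$-tuples. Whichever color is
dense at a given moment can then be used.

The paper is arranged as follows. Section~\ref{sec:pre} contains two lemmas,
from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:q}.
Section~\ref{sec:remark} has some closing remarks. No outside result is used
in the proof.

\medskip

\noindent \textbf{Notation}. Logarithms are in base $2$. Given an
edge-coloring of $K_n$ with color set $[r] = \{1,\ldots,r\}$, we write $G_c$
for the spanning subgraph formed by the edges of color $c$, and call
neighbors in $G_c$ {\em $c$-neighbors}. For a sequence
$S = (c_1,\ldots,c_j) \in [r]^j$, with repetitions allowed, let
$G_S = G_{c_1} \cup \cdots \cup G_{c_j}$. The set $[r]^0$ consists of the
empty sequence, whose graph has no edges. A color {\em appears in} a vertex
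set $U$ if some edge inside $U$ has that color.

\section{Preliminaries} \label{sec:pre}

Fix an edge-coloring of $K_n$ with color set $[r]$. All graphs below are
spanning subgraphs of $K_n$. We will work with proper vertex colorings that
may leave some vertices out. To tell them apart from the edge-coloring, we
call their values labels.

\begin{dfn}
Let $k \ge 0$ be an integer, $d > 0$ a real number, and $U$ a vertex set. A
{\em $k$-labeling} of a graph $H$ on $U$ assigns labels, from a set of size
at most $k$, to some of the vertices of $U$, so that no two adjacent vertices
get the same label. It {\em misses} the other vertices of $U$. A family of
graphs $(H_i)_{i \in I}$ is {\em $(k,d)$-colorable on $U$} if there are
$k$-labelings $f_i$ of $H_i$ on $U$ such that every vertex of $U$ is missed
by $f_i$ for fewer than $d$ indices $i \in I$.
\end{dfn}

This property is inherited by subsets of $U$ and by subfamilies. Also, a
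$(k,d)$-colorable family and a $(k,d')$-colorable family on $U$ together form
a $(k,d+d')$-colorable family on $U$.

The first lemma halves the number of labels for half of the graphs in a
family. Its proof adapts the idea behind the protocol of Babai, Frankl, and
Simon \cite{BFS} for set disjointness under product distributions: pass to a
neighborhood whenever this removes many elements from the ground set. Related
arguments were used by Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} to
find large cross-disjoint families.

\begin{lem} \label{lem:halve}
Let $|U| \ge 2$ and let $(H_i)_{i \in I}$ be a finite family of graphs.
Suppose that for every color $c$ appearing in $U$, the family
$(G_c \cup H_i)_{i \in I}$ is $(2k+1,d)$-colorable on $U$. Then there are
$I' \subseteq I$ and $U' \subseteq U$ with
\[
  |I'| \ge |I|/2 \qquad \text{and} \qquad
  |U'| \ge (4r)^{-1-(2k+1)|I|/d}\,|U|
\]
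such that $(H_i)_{i \in I'}$ is $(k,2d)$-colorable on $U'$.
\end{lem}

\begin{proof}
Each vertex of $U$ has at least $\frac{|U|-1}{r} \ge \frac{|U|}{2r}$
neighbors in $U$ in some one color. Hence there are a color $c$ and a set
$Y \subseteq U$ with $|Y| \ge |U|/r$ such that every vertex of $Y$ has at
least $\frac{|U|}{2r}$ $c$-neighbors in $U$. This color appears in $U$, so
the hypothesis provides $(2k+1)$-labelings $f_i$ of $G_c \cup H_i$. For
$X \subseteq U$, let $f_i(X)$ be the set of labels that $f_i$ uses on $X$,
and put $w(X) = \sum_{i \in I} |f_i(X)|$. Note that
$0 \le w(X) \le (2k+1)|I|$.

Choose $B \subseteq Y$ to maximize $|B|\,(4r)^{-w(B)/d}$. Comparing $B$ with
$Y$ gives
\[
  |B| \ge (4r)^{-w(Y)/d}\,|Y| \ge (4r)^{-1-(2k+1)|I|/d}\,|U|.
\]
Let $A$ be the set of vertices of $U$ with at least $\frac{|B|}{4r}$
$c$-neighbors in $B$ (the sets $A$ and $B$ may overlap). Counting the pairs
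in $U \times B$ that are joined in color $c$, we get
\[
  |B| \cdot \frac{|U|}{2r} \le |A||B| + |U| \cdot \frac{|B|}{4r},
\]
so $|A| \ge \frac{|U|}{4r}$. Thus both $A$ and $B$ are large enough to serve
as $U'$.

We claim that every $a \in A$ satisfies
\begin{equation} \label{eq:few}
  m(a) := \big|\{ i \in I : f_i(a) \text{ is defined and lies in } f_i(B) \}\big|
  \le d.
\end{equation}
Let $B'$ be the set of $c$-neighbors of $a$ in $B$. Since $f_i$ is a labeling
of a graph containing $G_c$, it does not use the label $f_i(a)$ on $B'$.
Therefore $w(B') \le w(B) - m(a)$. As $|B'| \ge \frac{|B|}{4r}$, the choice
of $B$ forces $(4r)^{-1+m(a)/d} \le 1$, which proves \eqref{eq:few}.

If $|f_i(B)| \le k$ for at least half of the indices $i$, let $I'$ consist of
these indices, take $U' = B$, and restrict the labelings to $B$. Otherwise,
let $I'$ consist of the indices with $|f_i(B)| \ge k+1$ and take $U' = A$.
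For each $i \in I'$, restrict $f_i$ to $A$ and erase all labels that lie in
$f_i(B)$. At most $k$ labels remain, and by \eqref{eq:few} each vertex of $A$
is missed at most $d$ more times than before.
\end{proof}

The second lemma lets each vertex forbid a few colors. It is a local form of
the product bound for the chromatic number.

\begin{lem} \label{lem:forbid}
Let $p$ be an integer with $\chi(G_c) < p$ for every color $c$. Suppose that
each $v \in U$ is given a set $\Gamma(v)$ of at most $m$ colors. Then there
is $W \subseteq U$ with $|W| \ge (pr)^{-m}|U|$ such that no color of
$\bigcup_{v \in W} \Gamma(v)$ appears in $W$.
\end{lem}

\begin{proof}
Fix a proper vertex coloring $g_c$ of each $G_c$ with values in $[p-1]$, and
assign to $v$ the set $\{(c,g_c(v)) : c \in \Gamma(v)\}$. There are at most
$((p-1)r+1)^m \le (pr)^m$ possibilities for this set. Let $W$ be a largest
class of vertices that are assigned the same set. If $c \in \Gamma(v)$ for
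some $v \in W$, then $g_c$ is constant on $W$, so $c$ does not appear in $W$.
\end{proof}

\section{Upper bound on $F_\chi(r,2^q,q+1)$} \label{sec:q}

In this section we fix $q, r \ge 2$ and a chromatic-$(2^q,q+1)$-coloring of
$K_n$ with color set $[r]$, so that $\chi(G_S) < 2^q$ for all $S \in [r]^q$.
Set
\[
  t = r^{1-1/q}, \qquad \ell = q \log r, \qquad M = (4r)^{2^{q+3}\ell t}.
\]

\begin{dfn}
For $0 \le j \le q$, a vertex set $U$ is {\em $j$-good} if the family
$(G_S)_{S \in [r]^j}$ is $(2^j-1,\,t^j)$-colorable on $U$.
\end{dfn}

The whole vertex set is $q$-good, and we will lower $j$ one step at a time by
passing to subsets. For $q=3$, say, we go from $7$ labels for triples of
colors to $3$ labels for pairs, then to $1$ label for single colors, and
finally to no labels at all.

\begin{lem} \label{lem:step}
Let $0 \le j \le q-1$. Every $(j+1)$-good set $U$ with $|U| \ge M$ has a
$j$-good subset of size at least $|U|/M$.
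\end{lem}

\begin{proof}
Put $k = 2^j-1$ and $d = t^j/(2\ell)$. Since $2k+1 = 2^{j+1}-1$, there are
$(2k+1)$-labelings $f_{c,S}$ of $G_c \cup G_S$ on $U$, for $c \in [r]$ and
$S \in [r]^j$, such that each vertex is missed fewer than $t^{j+1}$ times in
total. Let $\Gamma(v)$ be the set of colors $c$ such that $f_{c,S}$ misses
$v$ for at least $d$ sequences $S$. Then
$|\Gamma(v)| \le t^{j+1}/d = 2\ell t$. Lemma~\ref{lem:forbid} with $p = 2^q$
gives a set $W_0 \subseteq U$ of size
\[
  |W_0| \ge (2^q r)^{-2\ell t}\,|U| \ge (4r)^{-q\ell t}\,|U|
\]
such that, for every color $c$ appearing in $W_0$, the family
$(G_c \cup G_S)_{S \in [r]^j}$ is $(2k+1,d)$-colorable on $W_0$.

Let $I_0 = [r]^j$. For $s = 0,1,\ldots$, as long as $I_s$ is non-empty, apply
Lemma~\ref{lem:halve} to the set $W_s$ and the family $(G_S)_{S \in I_s}$.
Call the resulting sets $W_{s+1} \subseteq W_s$ and $I_s' \subseteq I_s$, and
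put $I_{s+1} = I_s \setminus I_s'$. The colorability hypothesis of that lemma
is inherited from $W_0$, and we check below that $|W_s| \ge 2$.

Since $|I_s| \le 2^{-s}r^j$, there are at most $1 + j\log r \le \ell$ rounds.
Moreover, $j \le q-1$ implies $r^j \le t^{j+1}$, and so
$\sum_s |I_s|/d \le 2r^j/d \le 4\ell t$. As $2k+1 \le 2^q$, every set $W_s$
that we construct satisfies
\[
  \frac{|U|}{|W_s|} \le (4r)^{q\ell t + \ell + 2^{q+2}\ell t} < M.
\]
In particular $|W_s| > 1$, so each application of Lemma~\ref{lem:halve} is
valid.

Let $W$ be the last of the sets $W_s$. The sets $I_s'$ partition $[r]^j$ into
at most $\ell$ parts, and each family $(G_S)_{S \in I_s'}$ is
$(k,2d)$-colorable on $W$. Since $2d\ell = t^j$, the set $W$ is $j$-good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $n \ge M^q$. Starting from the whole vertex set and applying
Lemma~\ref{lem:step} for $j = q-1,\ldots,0$, we obtain a non-empty $0$-good
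set. This set has a $0$-labeling that misses each vertex fewer than $t^0 = 1$
times. That is impossible, as a $0$-labeling misses every vertex. Hence
$n < M^q$, and so $F_\chi(r,2^q,q+1) \le \lceil M^q \rceil \le 2M^q$. Using
$\log(4r) \le 3\log r$, we conclude that
\[
  \log F_\chi(r,2^q,q+1) \le 1 + 3 \cdot 2^{q+3}q^2\, t (\log r)^2
  \le 2^{q+5}q^2\, r^{1-1/q}(\log r)^2. \qedhere
\]
\end{proof}

\section{Remarks} \label{sec:remark}

Because $c_q$ is explicit, $q$ may grow with $r$. For each fixed $\eta > 0$,
Theorem~\ref{thm:main} gives $F_\chi(r,2^q,q+1) = 2^{o(r)}$ uniformly in the
range $2 \le q \le (1-\eta)\sqrt{\log r}$.

We have not tried to optimize the logarithmic factor, and for $q=2$ the bound
$2^{O(\sqrt{r\log r})}$ of \cite{CFLS2} remains better than ours. For fixed
$q$, the best lower bound that we know of is $2^{\Omega(\log^2 r)}$; see
\cite{CFLS2} and \cite[Section 5]{LeTr}. The exponent $1-1/q$ enters our
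proof only through the inequality $r^j \le t^{j+1}$, which is an equality for
$j = q-1$. We do not know whether the exponent must depend on $q$.

\begin{ques}
Is $F_\chi(r,2^q,q+1) \le 2^{r^{1/2+o(1)}}$ for every fixed $q \ge 3$?
\end{ques}

\end{document}
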